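\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{frontmatter}
\title{Complex unit gain graphs with least eigenvalue at least $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the theorem of Cameron, Goethals, Seidel, and Shult to complex unit gain graphs, in answer to a question of Reff. When the gains are $n$-th roots of unity, all but finitely many connected graphs with least eigenvalue at least $-2$ are line graphs if and only if $n\leqslant 6$, and they are line graphs with attachments of bounded order if and only if $n\leqslant 12$. For arbitrary unit gains we classify the underlying graphs, up to a finite list of attachments and exceptions.
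\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\Gamma$ be either the group $\T$ of complex numbers of modulus $1$ or the group $\mu_n$ of $n$-th roots of unity. A \textbf{$\Gamma$-graph} is a finite simple graph together with a Hermitian matrix $A$ whose entry $A_{uv}$ lies in $\Gamma$ when $u$ and $v$ are adjacent and is zero otherwise. The nonzero entries are the \textbf{gains}. We call a $\Gamma$-graph \textbf{admissible} if the least eigenvalue of $A$ is at least $-2$. In that case $A+2I$ is a Gram matrix, so admissible $\T$-graphs correspond to finite sets of complex lines at mutual angles $60^\circ$ and $90^\circ$.

For $\Gamma=\mu_1$, Cameron, Goethals, Seidel, and Shult \cite{CGSS} proved that a connected admissible graph is either a generalised line graph or one of finitely many graphs represented in $E_8$. Their argument also covers signed graphs, the case $\Gamma=\mu_2$. In both cases there are only finitely many minimal inadmissible graphs \cite{KRS,Vij}. The argument closes the set of lines under reflections to obtain a root system. It carries over to $n\in\{3,4,6\}$, where the reflections preserve a lattice and hence generate a finite unitary reflection group; see \cite{LT} for the line systems that result. For every other $\Gamma$, the ring generated by the gains is not discrete, and the reflections need not generate a finite group.

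Reff \cite{Reff} showed that line graphs of $\T$-graphs are admissible, and asked \cite[Question 3]{Reff} for a classification of the gain graphs whose eigenvalues are bounded below by $-2$, for $\T$ or for the groups $\mu_n$. Cavaleri, D'Angeli, and Donno \cite{CDD} have since characterised the line graphs themselves. We know of no earlier answer to the question outside the five lattice cases.

The answer has two thresholds. The theorem of \cite{CGSS} extends to $\mu_n$ exactly when $n\leqslant6$. It extends with attachments of bounded order, which we call buds, exactly when $n\leqslant12$, and this is also the exact range in which finitely many forbidden subgraphs suffice. For larger groups the gains have no description of this kind, but the underlying graphs still do. For $\T$ one further infinite family of buds appears, defined over $\mathbb Q(\sqrt{-15})$. We prove that the lists of sporadic buds and exceptional graphs are finite, but we do not enumerate them.

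Our method recovers approximate coordinate vectors from large cliques and long paths. Treating a large clique as an extra unit vector goes back to Hoffman \cite{Hof} and to Woo and Neumaier \cite{WN}, and averaging over a clique is used for equiangular lines in \cite{BDKS}. Jiang and Polyanskii \cite{JP2} used both clique and path extensions to obtain finite forbidden subgraph characterisations for graphs and signed graphs. We pin down Gram vectors by equality in Bessel's inequality, as Greaves \cite[Lemma 4.1]{Gre} does for cyclotomic matrices; here the equality is usually only approximate.

Section~\ref{sec:prelim} describes the graphs that occur, and Section~\ref{sec:results} contains the theorems. Sections~\ref{sec:axes} and~\ref{sec:pieces} develop a decomposition that is valid for every $\Gamma$. We deduce the classifications in Sections~\ref{sec:small} and~\ref{sec:underlying}, and show in Section~\ref{sec:sharp} that the thresholds are exact.

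\section{Preliminaries}\label{sec:prelim}

\subsection{Gram vectors and subgraphs}

Write $\Gamma_0=\Gamma\cup\{0\}$. Let $\Phi$ be a $\Gamma$-graph with vertex set $V$, and put $M=A+2I$. \textbf{Gram vectors} for $\Phi$ are vectors, denoted by the same letters as the vertices, with $\ip{u,v}=M_{uv}$. Inner products are linear in the first argument. To \textbf{switch} a vertex is to multiply its vector by an element of $\Gamma$. Subgraphs of $\Phi$ are always induced, and $\Phi$ is \textbf{$N$-admissible} if all its subgraphs of order at most $N$ are admissible.

\begin{lemma}\label{lem:ramsey}
For each $k$ there is a $k'$ such that the following hold in every $6$-admissible $\Gamma$-graph. Any $k'$ neighbours of a vertex include a clique of order $k$. Any connected subgraph of order at least $k'$ contains a clique or an induced path of order $k$.
\end{lemma}
\begin{proof}
By Bessel's inequality no vertex has five pairwise non-adjacent neighbours, so the first claim follows from Ramsey's theorem. A connected subgraph with no clique or induced path of order $k$ then has bounded degree and bounded diameter.
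\end{proof}

\subsection{Line graphs and buds}\label{sec:buds}

A \textbf{budded representation} of $\Phi$ consists of Gram vectors, an orthonormal set $E$, and disjoint sets of vertices called \textbf{buds}, subject to two conditions.
\begin{itemize}
\item A vertex in no bud has the form $\alpha e+\beta f$, where $e,f\in E$ are distinct and $|\alpha|=|\beta|=1$. Such a vertex is a \textbf{link}.
\item Each bud $B$ has a vector $e_B\in E$ and a subspace $U_B$, orthogonal to $E$ and to the subspaces of the other buds. Each $v\in B$ has the form $\rho(v)e_B+r_v$, where $r_v\in U_B$ and $|\rho(v)|\in\{0,1\}$.
\end{itemize}
The numbers $\alpha$, $\beta$, and the nonzero $\rho(v)$ are the \textbf{coefficients}. A \textbf{line graph} is a $\Gamma$-graph that has such a representation with no buds. For $\Gamma=\mu_1$ these are the generalised line graphs.

Two links are \textbf{parallel} if they use the same pair $\{e,f\}$. Their ratios $\beta/\alpha$ then differ by an angle of $180^\circ$ if they are non-adjacent and $120^\circ$ if they are adjacent. Hence a parallel class is a non-adjacent pair or a clique of order at most $3$. These possibilities are realised by $e\pm f$ and by $e+\omega f$ with $\omega\in\mu_3$.

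If all coefficients lie in $\Gamma$, then vertices in different buds or parallel classes automatically have inner product in $\Gamma_0$. So any parallel classes and buds that are themselves $\Gamma$-graphs can be combined freely into an admissible $\Gamma$-graph. Every admissible graph is trivially a single bud with $\rho=0$, and the content of our theorems is the restriction on the buds.

\subsection{Chains}

Put $\kappa=(-1+\sqrt{-15})/4$, so that $|\kappa|=|1+\kappa/2|=1$. For $k\geqslant3$, take orthonormal vectors $e,u_1,\dots,u_k$ and set
\[
w_j=\sqrt2\,u_j,\qquad x_j=e+(u_j+\kappa u_{j+1})/\sqrt2 .
\]
With indices read modulo $k$, these $2k$ vectors form a \textbf{closed chain}. An \textbf{open chain} consists of $x_1,\dots,x_{k-1}$ and $w_2,\dots,w_{k-1}$, together with any subset of the four vectors
\[
w_1,\qquad w_k,\qquad e+(-u_1+\kappa u_2)/\sqrt2,\qquad e+(u_{k-1}-\kappa u_k)/\sqrt2 .
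\]
Each chain is a $\T$-graph and can serve as a bud with $e_B=e$.

\section{Main results}\label{sec:results}

\subsection{Roots of unity}

\begin{theorem}[Line graphs]\label{thm:six}
All but finitely many connected admissible $\mu_n$-graphs are line graphs if and only if $n\leqslant6$.
\end{theorem}

\begin{theorem}[Bounded buds]\label{thm:twelve}
The following are equivalent.
\begin{itemize}
\item[(a)] $n\leqslant12$.
\item[(b)] For some $b$, every connected admissible $\mu_n$-graph has a budded representation, with coefficients in $\mu_n$, in which every bud has at most $b$ vertices.
\item[(c)] There are only finitely many minimal inadmissible $\mu_n$-graphs.
\end{itemize}
\end{theorem}

\subsection{Arbitrary gains}

\begin{theorem}[Underlying graphs]\label{thm:under}
For each $\Gamma$ there is a $b$ with the following property. A connected graph underlies an admissible $\Gamma$-graph if and only if it underlies a $\Gamma$-graph having a budded representation, with coefficients in $\Gamma$, in which every bud has at most $b$ vertices or is a chain. Chains are needed if and only if $\Gamma=\T$.
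\end{theorem}

In the last two theorems the finitely many exceptional graphs appear as single buds.

\section{Approximate coordinate vectors}\label{sec:axes}

\subsection{Conventions}

Fix $\Gamma$. Let $m$ be a large integer, and let $\Phi$ be an $N$-admissible $\Gamma$-graph, where $N$ is large in terms of $m$. We regard the vertices as a basis of $\C^V$ with the Hermitian form $\ip{u,v}=M_{uv}$. Every inequality below involves a number of vertices that is bounded in terms of $m$. The form is positive semidefinite on the span of those vertices, so the inequalities of Cauchy--Schwarz and Bessel apply.

We write $a\approx b$ if $|a-b|$, or $\|a-b\|$ for vectors, is bounded by a function of $m$ that tends to $0$, uniformly over $\Phi$ and over all choices. We say that $a$ is \textbf{near} $\Gamma_0$ if $a\approx\gamma$ for some $\gamma\in\Gamma_0$. For a vector $p$ and a vertex $v$, let $\rho_p(v)$ be an element of $\Gamma_0$ nearest to $\ip{v,p}$. The \textbf{star} of $p$ is
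\[
K(p)=\{v\in V:\rho_p(v)\neq0\}.
\]

\begin{lemma}[Sequences]\label{lem:seq}
For each $\tau>0$ there is an $\varepsilon>0$ with the following property. Let $a_0,\dots,a_k\in\C$ satisfy $\sum|a_i|^2\leqslant2+\varepsilon$. If $a_0$, $a_k$, and all the sums $a_{i-1}+a_i$ are within $\varepsilon$ of $\Gamma_0$, then every $a_j$ is within $\tau$ of $\Gamma_0$.
\end{lemma}
\begin{proof}
Put $h=\lceil\varepsilon^{-1/2}\rceil$ and $\theta=(3/h)^{1/2}+(h+1)\varepsilon$, so that $\theta\to0$ as $\varepsilon\to0$. Fix $j$. There is an index $l$ with $j-h\leqslant l\leqslant j$ such that $l=0$ or $|a_l|\leqslant(3/h)^{1/2}$.

Move from $l$ to $j$. A sum $a_{i-1}+a_i$ within $\varepsilon$ of $0$ changes the modulus by at most $\varepsilon$. A sum within $\varepsilon$ of $\Gamma$ puts $a_i$ within $|a_{i-1}|+\varepsilon$ of $\Gamma$. Hence either $|a_j|\leqslant\theta$, or some $a_i$ with $i\leqslant j$ is within $\theta$ of $\Gamma$. By symmetry we may also assume that some $a_{i'}$ with $i'\geqslant j$ is within $\theta$ of $\Gamma$. We are done unless $i<j<i'$, and in that case
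\[
|a_j|^2\leqslant2+\varepsilon-2(1-\theta)^2\leqslant\varepsilon+4\theta .\qedhere
\]
\end{proof}

\subsection{Primary axes}

A clique of order $m$ is \textbf{flat} if all its gains are within $m^{-2}$ of $1$.

\begin{lemma}\label{lem:flat}
Every clique whose order is large enough in terms of $m$ contains a flat clique of order $m$.
\end{lemma}
\begin{proof}
Order the vertices, and let $\eta$ be small and $h\geqslant m$ large. By Ramsey's theorem there are $2h$ vertices and a $\gamma\in\T$ such that $|A_{uv}-\gamma|\leqslant\eta$ whenever $u$ precedes $v$ among them. Let $s$ and $s'$ be the means of the first $h$ and the last $h$ of these vertices. Then $|\ip{s,s'}|\geqslant1-\eta$, while $\|s\|^2$ and $\|s'\|^2$ are both $\operatorname{Re}\gamma+O(\eta+1/h)$. By Cauchy--Schwarz, $\gamma\to1$ as $\eta+1/h\to0$.
\end{proof}

The \textbf{axis} of a flat clique $q_1,\dots,q_m$ is its mean $p$. Let $J$ be the all-ones matrix. The Gram matrix of the $q_i$ is within $1/m$ of $I+J$ in operator norm. Hence $\|p\|\approx1$, and the Gram matrix of the vectors $q_i-p$ has norm at most $2$. It follows that
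\begin{equation}\label{eq:clique}
\sum_{i=1}^m|\ip{z,q_i}-\ip{z,p}|^2\leqslant2\|z\|^2 .
\end{equation}

Next let $x_{1-h},\dots,x_h$ be an induced path, switched so that $\ip{x_i,x_{i+1}}=1$. Let $f_{-h},\dots,f_h$ be the standard basis of $\C^{2h+1}$. The map $x_i\mapsto f_{i-1}+f_i$ identifies the span of the path isometrically with the hyperplane orthogonal to $\sum(-1)^if_i$. The \textbf{axis} of the path is the projection $p$ of $f_0$ onto this hyperplane, and $\|p\|^2=1-1/(2h+1)$. If $\sum a_if_i$ is the projection of a vector $z$ onto the span of the path, then
\begin{equation}\label{eq:path}
\ip{z,p}=a_0,\qquad \ip{z,x_i}=a_{i-1}+a_i,\qquad \sum|a_i|^2\leqslant\|z\|^2 .
\end{equation}

\begin{lemma}\label{lem:primary}
Let $p$ be the axis of $Q$, where $Q$ is a flat clique of order $m$ or an induced path of order $2h$, and $h=h(m)\to\infty$.
\begin{itemize}
\item[(a)] If $\|z\|^2\leqslant2$ and $\ip{z,x}$ is near $\Gamma_0$ for all $x\in Q$, then $\ip{z,p}$ is near $\Gamma_0$.
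\item[(b)] $\ip{v,p}$ is near $\Gamma_0$ for every vertex $v$.
\item[(c)] If $Q$ is a clique, then $K(p)$ contains $Q$ and every vertex adjacent to all of $Q$. If $Q$ is a path, then every induced path containing $Q$ meets $K(p)$ exactly in the two middle vertices of $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
For a clique, \eqref{eq:clique} shows that among any $m-1$ indices there is one with $\ip{z,p}\approx\ip{z,q_i}$. This gives (a). Choosing $q_i\neq v$ gives (b) and (c).

For a path, \eqref{eq:path} provides indices $l<0<r$ with $a_l\approx0\approx a_r$. Lemma~\ref{lem:seq}, applied to $a_l,\dots,a_r$, gives (a), and hence (b) for $v\notin Q$. If $z$ is orthogonal to $x_2,\dots,x_h$, then $|a_1|=\dots=|a_h|\approx0$, so $\ip{z,p}\approx\ip{z,x_1}$. This observation and its mirror image give (c), and (b) for $v\in Q$.
\end{proof}

The \textbf{primary axes} are the axes of flat cliques of order $m$ and of induced paths of order $2m$. By (a) and (b), the inner product of two primary axes is near $\Gamma_0$. If it is close to $\gamma\in\Gamma$, then $p\approx\gamma q$ and the two stars coincide.

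Choose $\delta=\delta(m)>0$, tending to $0$, that bounds $|\|p\|^2-1|$ and the distances of $\ip{v,p}$ and $\ip{p,q}$ from $\Gamma_0$, for all vertices $v$ and primary axes $p,q$. Put $L=\lceil\delta^{-1/4}\rceil$. Then $L\to\infty$ and $L^2\delta\to0$.

\subsection{Secondary axes}

\begin{lemma}\label{lem:secondary}
Let $x_1,\dots,x_k$ be an induced path. Let $p$ and $q$ be primary axes whose stars meet the path exactly in $x_1$ and in $x_k$ respectively. For each $j$ with $1\leqslant j<k$ there is a vector $y$, supported on a number of vertices bounded in terms of $m$, such that $\|y\|\approx1$ and the following hold.
\begin{itemize}
\item[(a)] If $\|z\|^2\leqslant2$ and $\ip{z,v}$ is near $\Gamma_0$ for all vertices $v$, then $\ip{z,y}$ is near $\Gamma_0$.
\item[(b)] $\ip{v,y}$ is near $\Gamma_0$ for every vertex $v$.
\item[(c)] $K(y)$ meets the path exactly in $x_j$ and $x_{j+1}$.
\end{itemize}
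\end{lemma}
\begin{proof}
If $L\leqslant j\leqslant k-L$, take the axis of $x_{j-L+1},\dots,x_{j+L}$ and use Lemma~\ref{lem:primary}. Otherwise we may assume by symmetry that $j<L$. Switch the path so that its gains are $1$. Multiply $p$ and $q$ by elements of $\Gamma$ so that $\ip{x_1,p}$ and $\ip{x_k,q}$ are within $\delta$ of $1$. Define
\[
y_0=p,\qquad y_i=x_i-y_{i-1}\quad\text{for }1\leqslant i\leqslant\min(k,2L),
\]
and take $y=y_j$. On expanding, we find that $\ip{x_i,y}$ is within $\delta$ of $1$ for $i\in\{j,j+1\}$ and within $\delta$ of $0$ for all other $i$. This proves (c), and (b) for the vertices of the path.

Let $z$ be as in (a), or a vertex off the path, and put $a_i=\ip{z,y_i}$. The Gram matrix of the $y_i$ differs from $I$ by $O(L\delta)$ in each entry. Hence $\|y\|\approx1$ and $\sum|a_i|^2\leqslant2+O(L^2\delta)$. The numbers $a_0=\ip{z,p}$ and $a_{i-1}+a_i=\ip{z,x_i}$ are near $\Gamma_0$. By Lemma~\ref{lem:seq}, it remains to find an $r\geqslant j$ with $a_r$ near $\Gamma_0$.

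If $k\geqslant2L$, then $a_r\approx0$ for some $r$ between $L$ and $2L$. Suppose that $k<2L$. Since $K(p)\neq K(q)$, we have $|\ip{p,q}|\leqslant\delta$, and so $\ip{y_k,q}=1+O(L\delta)$. Therefore $y_k\approx q$, and $a_k\approx\ip{z,q}$ is near $\Gamma_0$.
\end{proof}

We call these vectors $y$ \textbf{secondary axes}. Each is built directly from primary axes, so the errors do not accumulate when many are used. From now on, an axis is a primary or secondary axis.

By parts (a) and (b) of Lemmata~\ref{lem:primary} and~\ref{lem:secondary}, the inner product of any two axes is near $\Gamma_0$. Call two axes \textbf{independent} if $|\ip{p,q}|<1/2$, in which case $\ip{p,q}\approx0$. Two axes that are not independent have the same star.

\section{Links and pieces}\label{sec:pieces}

\subsection{The residual matrix}

Let $\E$ be a set of pairwise independent axes. In this section stars are those of the members of $\E$, unless we say otherwise. Define
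\[
r_v=v-\sum_{p\in\E}\rho_p(v)p,\qquad R_{uv}=M_{uv}-\sum_{p\in\E}\rho_p(u)\overline{\rho_p(v)} .
\]
No vertex lies in three stars, since subtracting the three corresponding terms would leave a vector of squared length close to $-1$. So each sum has at most two nonzero terms, and expanding gives
\begin{equation}\label{eq:res}
\ip{r_u,r_v}\approx R_{uv}.
\end{equation}

We call $v$ a \textbf{link}, a \textbf{root}, or an \textbf{inner vertex} according as it lies in two stars, one star, or none. Then $R_{vv}$ is $0$, $1$, or $2$ respectively. By \eqref{eq:res},
\begin{equation}\label{eq:link}
R_{uv}\approx0\quad\text{for all $u$, whenever $v$ is a link.}
\end{equation}
Thus a link is adjacent to every vertex that shares exactly one star with it, and to no vertex that shares none. Links that share both stars are \textbf{parallel}.

An edge is \textbf{free} if its ends share no star. No link lies on a free edge. Two non-adjacent roots $x,x'$ in the same star $K(p)$ are \textbf{partners}. Switch so that $\rho_p=1$ on $K(p)$. Then $R_{xx'}=-1$, and so $r_{x'}\approx-r_x$. Hence partners have the same neighbours along free edges. Moreover a root has at most one partner, since two partners $x',x''$ of $x$ would give $A_{x'x''}-1=R_{x'x''}\approx1$.

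Form a graph on the roots and inner vertices whose edges are the free edges and the pairs of partners. Its components are the \textbf{pieces}. We have established that
\begin{equation}\label{eq:adj}
\parbox{0.8\textwidth}{two distinct vertices that are neither parallel links nor in a common piece are adjacent if and only if they share a star.}
\end{equation}

\subsection{Choosing the axes}

\begin{lemma}[Separation]\label{lem:sep}
We can choose $\E$ so that every primary axis has the same star as a member of $\E$, and no piece meets two stars.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a maximal set of pairwise independent primary axes. Any $\E\supseteq\mathcal P$ has the first property. Given such an $\E$, let $H$ be the multigraph on $\E$ whose edges are the links. Consider the following condition.
\begin{itemize}
\item[$(*)$] For any distinct $p,z\in\E$, some path in $H$ from $p$ to $\mathcal P$ avoids $z$.
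\end{itemize}
Paths of length zero are allowed, so $(*)$ holds for $\E=\mathcal P$. Among the sets $\E\supseteq\mathcal P$ of pairwise independent axes that satisfy $(*)$, choose one with the most links.

Suppose that some piece meets two stars. In the graph defining the pieces, take a shortest path $x_1,\dots,x_k$ between roots of different stars, say $K(p)$ and $K(q)$. Partners have the same star and the same free neighbours, so all its edges are free. By minimality $x_2,\dots,x_{k-1}$ are inner vertices. Any chord would therefore be free, so the path is induced in $\Phi$.

By $(*)$ and Menger's theorem, $H$ has vertex-disjoint paths from $p$ and from $q$ to members $p^*$ and $q^*$ of $\mathcal P$. Extend $x_1,\dots,x_k$ at its two ends by the links of these paths. By \eqref{eq:link} the result is an induced path of $\Phi$. It meets $K(p^*)$ only in its first vertex and $K(q^*)$ only in its last.

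Lemma~\ref{lem:secondary} now gives axes $y_1,\dots,y_{k-1}$ such that $K(y_j)$ meets this path exactly in $x_j$ and $x_{j+1}$. Their stars are distinct. They also differ from the stars of $\E$, because the edges $x_jx_{j+1}$ are free. So we may add the $y_j$ to $\E$ and retain pairwise independence. All old links remain links, and $H$ gains the path $p,y_1,\dots,y_{k-1},q$. Since $p\neq q$, condition $(*)$ still holds. This contradicts the choice of $\E$.
\end{proof}

Fix such a set $\E$. A piece that meets $K(p)$ is \textbf{attached} to $p$.

\begin{lemma}\label{lem:bound}
There is a $b_0=b_0(m)$ such that each vertex lies on at most $b_0$ free edges, and each component of the subgraph on the inner vertices has at most $b_0$ vertices.
\end{lemma}
\begin{proof}
If $v$ has enough free neighbours, they include a flat clique of order $m$, by Lemmata~\ref{lem:ramsey} and~\ref{lem:flat}. By Lemma~\ref{lem:primary}(c), this clique shares a star with $v$, which is a contradiction. Similarly, a large enough connected subgraph contains a flat clique of order $m$ or an induced path of order $2m$, and therefore meets a star.
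\end{proof}

Consequently, if $\Phi$ is connected and has more than $b_0$ vertices, then every piece is attached to exactly one axis. A piece with $k$ roots has at most $k(1+b_0^2)$ vertices.

\subsection{Removing the error}

We now fix $m$, large in terms of $\Gamma$. The error in \eqref{eq:res} need not be small compared with $1/b_0$, so it does not control a whole piece. The next lemma uses the order of $\Phi$ to obtain any prescribed precision.

\begin{lemma}[Rooting]\label{lem:root}
Let $s\geqslant1$ and $\tau>0$, and let $N$ be large in terms of $m$, $s$, and $\tau$. Suppose that $\Phi$ is connected, $N$-admissible, and of order greater than $N$. Let $S$ be a nonempty set of at most $s$ vertices from the pieces attached to $p\in\E$. Then there is a vertex $w\in K(p)\setminus S$, whose neighbours in $S$ are exactly the roots in $S$, such that the matrix
\[
\bigl(M_{uv}-A_{uw}\overline{A_{vw}}\bigr)_{u,v\in S}
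\]
has least eigenvalue at least $-\tau$.
\end{lemma}
\begin{proof}
Let $\eta$ be small in terms of $s$ and $\tau$. It suffices to find $w$ and a vector $e$ with
\[
|\|e\|^2-1|\leqslant\eta\qquad\text{and}\qquad|\ip{v,e}-A_{vw}|\leqslant\eta\quad\text{for all }v\in S.
\]
Indeed, the matrix in the statement is then close to the Gram matrix of the components of the vectors $v\in S$ orthogonal to $e$. Choose an integer $h\geqslant1/\eta$, then $m'$ large in terms of $h$ and $s$, then $k_0$ large in terms of $m'$, $s$, and $b_0$. The support of $e$ will be bounded in terms of these numbers.

\paragraph{Case 1} $|K(p)|\geqslant k_0$. Delete from $K(p)$ the vertices of $S$, their partners, and their free neighbours. This removes at most $s(b_0+2)$ vertices, and each remaining vertex is adjacent to exactly the roots in $S$. By Bessel's inequality for $p$, no three vertices of $K(p)$ are pairwise non-adjacent. So, by Ramsey's theorem and Lemma~\ref{lem:flat}, the remaining vertices include a flat clique of order $m'$. Let $e$ be its mean. Summing \eqref{eq:clique} over $z\in S$ shows that some vertex $w$ of this clique satisfies
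\[
\sum_{v\in S}|A_{vw}-\ip{v,e}|^2\leqslant4s/m' .
\]

\paragraph{Case 2} $|K(p)|<k_0$. The union $B$ of the pieces attached to $p$ has bounded order. Its neighbours outside $B$ form the set $Y=K(p)\setminus B$, which consists of links. By Lemmata~\ref{lem:ramsey} and~\ref{lem:flat}, there is a flat clique of order $m'$ or an induced path of order $2m'$ disjoint from $B\cup Y$. Its axis $p'$ is exactly orthogonal to $B$, so $K(p')$ is nonempty and disjoint from $B$.

Let $x_1,\dots,x_k=w$ be a shortest path from $K(p')$ to $Y$. It avoids $B$, and only its last vertex has neighbours in $B$, namely the roots. Switch $x_1,\dots,x_{k-1}$ so that the gains of the path are $1$, and multiply $p'$ by an element of $\Gamma$ so that $\rho_{p'}(x_1)=1$. Put
\[
e=\begin{cases}
\sum_{i=0}^{h-1}(-1)^i(1-i/h)x_{k-i}&\text{if }k\geqslant h,\\[2pt]
x_k-x_{k-1}+\dots+(-1)^{k-1}x_1+(-1)^kp'&\text{if }k<h.
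\end{cases}
\]
Then $\ip{v,e}=A_{vw}$ for $v\in B$. In the two cases $\|e\|^2$ equals $1+1/h$ and $1+O(h\,\delta(m'))$ respectively.
\end{proof}

\section{Proof of Theorems~\ref{thm:six} and~\ref{thm:twelve}: sufficiency}\label{sec:small}

\subsection{The case $n\leqslant12$}

\begin{lemma}\label{lem:twelve}
For each $n\leqslant12$ there are $b_1$ and $N$ such that every connected $N$-admissible $\mu_n$-graph of order greater than $N$ has a budded representation, with coefficients in $\mu_n$, whose buds have at most $b_1$ vertices.
\end{lemma}
\begin{proof}
The entries of $R$ lie in a finite set that depends only on $n$. Since $m$ is large, \eqref{eq:link} shows that the rows of $R$ indexed by links vanish.

Let $G$ be the graph on the other vertices in which distinct $u,v$ are adjacent when $R_{uv}\neq0$. An edge of $G$ is either a free edge, with $|R_{uv}|=1$, or joins two roots of one star. So each component of $G$ is a union of pieces attached to a single axis $p$. Switch its roots so that $\rho_p=1$ on them. For roots $u,v$ adjacent in $G$ we have $R_{uv}=A_{uv}-1$, and $n\leqslant12$ gives
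\begin{equation}\label{eq:gap}
|R_{uv}|\geqslant2\sin(\pi/12)>0.517,\qquad\operatorname{Re}R_{uv}\leqslant\cos(\pi/6)-1<-0.13 .
\end{equation}

We first bound the degrees of $G$. By \eqref{eq:res} and \eqref{eq:gap}, no nine roots are pairwise adjacent in $G$, since the sum of their vectors $r_v$ would have negative squared length. No root is adjacent in $G$ to four roots that are pairwise non-adjacent in $G$, since $4(0.517)^2>1$ would contradict Bessel's inequality. Ramsey's theorem and Lemma~\ref{lem:bound} now give the bound.

Next consider an induced path $v_1,\dots,v_{80}$ of $G$ in which $v_{40}$ or $v_{41}$ is a root. Rescale $R$ on this path to have unit diagonal. The entries on the edges then have modulus at least $1/2$, and the middle one has modulus greater than $0.517$. Take a vector with moduli $1,2,\dots,40,40,\dots,2,1$, and choose its phases so that every edge contributes negatively. The Hermitian form takes a value less than
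\[
40-2(0.017)40^2<0
\]
at this vector, contrary to \eqref{eq:res}. Hence, apart from $40$ vertices at each end, an induced path of $G$ consists of inner vertices. By Lemma~\ref{lem:bound} it has at most $b_0+80$ vertices. So the components of $G$ have order at most some $b_1=b_1(m)$.

Apply Lemma~\ref{lem:root} to a component $S$ of $G$. Since $w\notin S$, we have $A_{uw}=\rho_p(u)\overline{\rho_p(w)}$ for $u\in S$. The matrix in that lemma is therefore the principal submatrix of $R$ on $S$. Only finitely many matrices can occur here, so for small enough $\tau$ it is positive semidefinite.

Thus $M=\sum_{p\in\E}\rho_p\rho_p^*+R$, where $R$ is block diagonal with positive semidefinite blocks of order at most $b_1$. Take an orthonormal set $E$ indexed by $\E$, and Gram vectors for the blocks in mutually orthogonal spaces. This is the required representation.
\end{proof}

Part (b) of Theorem~\ref{thm:twelve} follows for $n\leqslant12$, with $b=\max(b_1,N)$. A minimal inadmissible graph is connected. If it had more than $N$ vertices, it would be $N$-admissible, and hence admissible by the lemma. This proves part (c).

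\subsection{The case $n\leqslant6$}

Let $n\leqslant6$, and let $\Phi$ be a large connected admissible $\mu_n$-graph. Lemma~\ref{lem:twelve} gives Gram vectors in a finite-dimensional space, and a unit vector $e$ with nonempty star such that every $\ip{v,e}$ lies in $\Gamma_0$. Let $E$ be maximal among the orthonormal sets containing $e$ that have the following two properties.
\begin{itemize}
\item $|\ip{v,f}|\in\{0,1\}$ for all $v\in V$ and $f\in E$.
\item For each $f\in E$, either all $\ip{v,f}$ lie in $\Gamma_0$, or every vertex of $K(f)$ lies in a second star.
\end{itemize}
A vertex in two stars lies in the span of the two corresponding vectors. So $\Phi$ is a line graph if every vertex lies in two stars. Otherwise, by connectivity, some vertex $x$ lies in exactly one star $K(f)$. Switch so that $\ip{x,f}=1$. Then $y=x-f$ is a unit vector orthogonal to $E$. We show that it can be added to $E$, which is a contradiction.

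We have $\ip{x,y}=1$, and $\ip{v,y}=A_{vx}\in\Gamma_0$ for $v\notin K(f)$. For any other vertex $v$, the number $\ip{v,y}=A_{vx}-\ip{v,f}$ has modulus at most $1$, by Bessel's inequality. If $v$ is adjacent to $x$, this is a difference of two elements of $\mu_n$. It is then zero for $n\leqslant5$, and lies in $\Gamma_0$ for $n=6$. If $v$ is not adjacent to $x$, it lies in $-\mu_n$, which equals $\mu_n$ when $n$ is even.

There remains the case where $n$ is odd and some $v\in K(f)\setminus\{x\}$ is not adjacent to $x$. After switching, $x=f+y$ and $v=f-y$. For any third vertex $u$, both numbers $\ip{u,f}\pm\ip{u,y}$ lie in $\Gamma_0$. This forces $\ip{u,y}=0$: if $\ip{u,f}=0$ we use $-1\notin\mu_n$, and otherwise we use the parallelogram law. So $K(y)=\{x,v\}\subseteq K(f)$, and again $y$ can be added.

\section{Proof of Theorem~\ref{thm:under}}\label{sec:underlying}

A $\Gamma$-graph with a budded representation is admissible, so only the converse needs proof. Let $\Phi$ be a connected admissible $\Gamma$-graph. Small graphs are single buds, so we may assume that its order is large. Choose $\E$ as in Lemma~\ref{lem:sep}.

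\subsection{Exact vectors for small sets}

Call a subset $S$ of a piece \textbf{realisable} if some $\Gamma$-graph with the same underlying graph as $S$ has Gram vectors, and a unit vector $e$, such that $\ip{v,e}\in\Gamma$ for the roots and $\ip{v,e}=0$ for the inner vertices. Put $s=\max(7,2b_0(1+b_0))$.

We claim that every subset of a piece with at most $s$ vertices is realisable. There are finitely many possibilities for its underlying graph and set of roots. For each, maximise the least eigenvalue of $A+2I-\rho\rho^*$ over all choices of gains and of values $\rho(v)\in\Gamma$ on the roots, with $\rho=0$ elsewhere. The maximum is attained because $\Gamma$ is compact, and it is nonnegative exactly when $S$ is realisable. Take $\tau$ smaller than the modulus of every negative maximum. Lemma~\ref{lem:root} then proves the claim.

\subsection{Large pieces}

\begin{lemma}\label{lem:chain}
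If a piece $B$ has more than $s$ vertices, then $\Gamma=\T$, and $B$ has the same underlying graph and roots as a chain.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bound}, the inner vertices of $B$ form at least three components. Each step below concerns at most seven vertices, so in it we may use a realisation. We switch so that each root is $x=e+r_x$, where $r_x$ is a unit vector orthogonal to $e$. For distinct roots, $t=\ip{r_x,r_{x'}}$ satisfies $1+t\in\Gamma_0$. In particular, either $t=0$ or $\operatorname{Re}t<0$.

\paragraph{Step 1} Suppose that a root $x$ has inner neighbours $w$ and $w'$ in different components. Bessel's inequality for $r_x$ is then an equality, so
\begin{equation}\label{eq:bridge}
2r_x=\ip{x,w}w+\ip{x,w'}w'.
\end{equation}
An inner neighbour of $w$ or of $w'$ would have inner product of modulus $1/2$ with $x$. Hence both components are single vertices, and $x$ has no other inner neighbour. Call $x$ a \textbf{bridge} between $w$ and $w'$.

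Since $B$ is a piece, and partners have the same free neighbours, all its inner components are single vertices and the bridges join them into a connected graph $F$. This graph has at least three vertices. Every root that is not a bridge has exactly one inner neighbour.

\paragraph{Step 2} Let $x$ be a bridge between $w$ and $w'$, and let $x'$ be a root adjacent to $w$ but not to $w'$. By \eqref{eq:bridge}, $t=\ip{x,w}\ip{w,x'}/2$ has modulus $1/2$. So $|1+t|=1$, and
\begin{equation}\label{eq:kappa}
\ip{x,w}/\ip{x',w}\in\{\kappa,\kappa^{-1}\}.
\end{equation}
The gain $1+t=(7\pm\sqrt{-15})/8$ is not an algebraic integer. This configuration occurs because $F$ has at least three vertices, and therefore $\Gamma=\T$.

No three numbers have all their ratios in $\{\kappa,\kappa^{-1}\}$. Hence each vertex of $F$ has at most two neighbours in $F$, and if it has two, then every root adjacent to it is a bridge. In particular $F$ is a path or a cycle.

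\paragraph{Step 3} With $x,w,w'$ as in Step 2, we show that at most two roots are adjacent to $w$ but not to $w'$, and that any two such roots are adjacent. Switch $w$ so that $\ip{x,w}=1$. Each such root has the form $e+\alpha w/2+z$, where $\alpha=\kappa^{\pm1}$, the vector $z$ is orthogonal to $e$ and $w$, and $\|z\|^2=1/2$.

Two such roots with the same $\alpha$ have $t=1/2+\ip{z,z'}$. The real part is nonnegative, so $t=0$ and $z'=-z$. Two with different $\alpha$ have $1+t=c+\ip{z,z'}$, where $c=1+\kappa^{\pm2}/2$ and $|c|^2=3/8$. This is nonzero because $|\ip{z,z'}|\leqslant1/2$. So the two roots are adjacent in either case.

Among three such roots, two would have the same $\alpha$, with vectors $z$ and $-z$. The third, with vector $z'$, would have the other value of $\alpha$. Then $|c\pm\ip{z,z'}|=1$, so $|\ip{z,z'}|^2=5/8$, which is impossible.

\paragraph{Step 4} Suppose that each of $w$ and $w'$ is adjacent to a root that is not adjacent to the other. We show that at most one bridge joins them. By \eqref{eq:bridge} and \eqref{eq:kappa}, two bridges would have $t=(\sigma+\sigma')/2$ with $\sigma,\sigma'\in\{1,\kappa^2,\kappa^{-2}\}$. Now $\operatorname{Re}\kappa^2=-7/8$. If $\sigma$ or $\sigma'$ is $1$, then $\operatorname{Re}t>0$. Otherwise $|1+t|$ is $1/2$ or $1/8$. Both alternatives are impossible.

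\medskip
If $F$ is a cycle, Steps 2 and 4 show that each edge has a single bridge and that there are no other roots. If $F$ is a path, the same holds away from the ends. At each end, Steps 3 and 4 leave either one or two bridges on the last edge and nothing further, or a single bridge followed by one or two roots adjacent only to the end vertex of $F$. Finally, all the roots are pairwise adjacent, since partners would have the same inner neighbours and so contradict Step 3. These are the closed and open chains.
\end{proof}

\subsection{Assembling the representation}

Take an orthonormal set $E$ indexed by $\E$. Every piece is realisable, either because it is small or by the vectors of a chain. Attach these realisations as buds.

Now consider a class of parallel links in $K(p)\cap K(q)$. If $\Gamma=\mu_n$, then \eqref{eq:link} is an equality, as in Lemma~\ref{lem:twelve}, and we keep the coefficients $\rho_p$ and $\rho_q$. If $\Gamma=\T$, then by \eqref{eq:link} the ratios $\rho_q/\rho_p$ of two links differ by approximately $180^\circ$ or $120^\circ$, according as the links are non-adjacent or adjacent. So the class is a non-adjacent pair or a clique of order at most $3$, and we use the exact vectors of Section~\ref{sec:buds}.

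By \eqref{eq:adj}, the resulting $\Gamma$-graph has the same underlying graph as $\Phi$. Chains were used only for $\Gamma=\T$, and we show in Section~\ref{sec:needchains} that they are needed there.

\section{The thresholds}\label{sec:sharp}

\begin{lemma}\label{lem:clique}
Consider a budded representation whose buds have at most $b\geqslant3$ vertices, and a clique $Q$ of order greater than $3b$. Then some $e\in E$ satisfies $|\ip{v,e}|=1$ for all $v\in Q$. If distinct $u,v\in Q$ are not in a common bud, then $A_{uv}A_{vw}A_{wu}\in\mu_6$ for all but at most $2b$ vertices $w\in Q$.
\end{lemma}
\begin{proof}
Call the buds and parallel classes parts. The clique meets at least four parts. Each part uses one or two vectors of $E$, these sets intersect pairwise, and those of size two are distinct. So they have a common element $e$. Each $v\in Q$ has a neighbour in another part, and hence $|\ip{v,e}|=1$.

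Multiply the vectors by unit scalars so that $\ip{v,e}=1$ on $Q$; this preserves the products around triangles. Gains between different parts are then $1$, and gains between parallel links are primitive sixth roots of unity. So any $w$ outside the parts of $u$ and $v$ has the stated property.
\end{proof}

\subsection{Necessity in Theorems~\ref{thm:six} and~\ref{thm:twelve}}

Let $n\geqslant7$, and put $\zeta=\exp(2\pi i/n)$ and $\lambda=1/|1-\zeta|$. Given a bipartite graph $G$, let $\Phi(G,k)$ be the complete graph on $V(G)$ and $k$ further vertices. Give each edge of $G$ the gain $\zeta$, directed from the first class to the second, and give every other edge the gain $1$. Then $M=J+I+T$, where $T$ is conjugate by a diagonal unitary matrix to $-\lambda^{-1}$ times the adjacency matrix of $G$, padded with zeros.

If $G$ has spectral radius at most $\lambda$, then $\Phi(G,k)$ is admissible. Otherwise some $\xi$ supported on $G$ satisfies $\xi^*(I+T)\xi<0$. Give each further vertex the value $-k^{-1}\sum\xi_v$. This removes the contribution of $J$ at a cost of $O(1/k)$, so $\Phi(G,k)$ is inadmissible for large $k$.

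Since $\lambda>1$, we may take $G$ to be a single edge. As $\zeta\notin\mu_6$, Lemma~\ref{lem:clique} shows that the admissible graphs $\Phi(G,k)$ are not line graphs for large $k$. This completes the proof of Theorem~\ref{thm:six}.

Now let $n\geqslant13$, so that $\lambda>2.08>\sqrt{2+\sqrt5}$. Given $b\geqslant3$, let $G$ be a path of order $b+1$. Then $\Phi(G,k)$ is admissible. If $k$ is large, a representation with buds of order at most $b$ would have the ends of each edge of $G$ in a common bud, by Lemma~\ref{lem:clique}. All of $G$ would then lie in one bud, so part (b) of Theorem~\ref{thm:twelve} fails.

Jiang and Polyanskii \cite{JP1} proved that, for $\lambda\geqslant\sqrt{2+\sqrt5}$, the connected graphs of spectral radius at most $\lambda$ cannot be defined by finitely many forbidden subgraphs. So for each $N$ there is a graph of spectral radius greater than $\lambda$ whose subgraphs of order at most $N$ all have spectral radius at most $\lambda$. Its bipartite double cover $G$ has the same two properties. For large $k$, the graph $\Phi(G,k)$ is then $N$-admissible but not admissible. Hence part (c) fails, and Theorem~\ref{thm:twelve} is proved.

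\subsection{Necessity of chains}\label{sec:needchains}

Let $b\geqslant3$ and $k>3b$. Suppose that a $\T$-graph with the underlying graph of the closed chain of order $2k$ has a representation with buds of order at most $b$. By Lemma~\ref{lem:clique}, all the $x_j$ use a common $e\in E$. No $w_j$ uses $e$, since $w_j$ has only two neighbours.

If $x_j$ were a link $\alpha e+\beta f$, then the orthogonal vectors $w_j$ and $w_{j+1}$ would both use $f$. Equality in Bessel's inequality would give
\[
2f=\ip{f,w_j}w_j+\ip{f,w_{j+1}}w_{j+1},
\]
and hence $|\ip{x_{j+1},f}|=1/2$, which is impossible. So each $x_j$ lies in a bud at $e$, and that bud contains $w_j$ and $w_{j+1}$. The whole graph is therefore a single bud, a contradiction. This completes the proof of Theorem~\ref{thm:under}.

\end{document}
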